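# Sharp Minimax Bounds on Dictionary Learning for Tensor Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies how accurately a Kronecker product of $K$ unknown dictionaries can be estimated from noisy tensor observations. It first proves a minimax lower bound for arbitrary coefficient distributions. The bound improves that of Shakeri, Bajwa and Sarwate by a factor of order $K$, and its leading constant is optimal at every reference dictionary. The paper then considers unobserved sparse Gaussian coefficients and a neighborhood of a possibly overcomplete reference dictionary. Under restricted isometry, sparsity and sample size conditions, the minimax risk is determined at every noise level, up to constants depending only on the norm of the reference; for large noise the reference factors are assumed to be tight frames. At low noise the general bound is attained with its exact constant. At high noise the risk grows as the eighth power of the noise standard deviation, so the earlier bounds are not tight there.

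**Index Terms.** Dictionary learning, Fisher information, Kronecker structure, minimax risk, tensor data.

## I. Introduction

Dictionary learning seeks a matrix whose columns represent each of a collection of signals with few nonzero coefficients. When the signals are $K$-way arrays, it is natural to use one small dictionary $D_k\in\mathbb R^{m_k\times p_k}$ for each mode. The resulting *Kronecker-structured* (KS) dictionary $D=D_1\otimes\cdots\otimes D_K$ has $m=\prod_km_k$ rows and $p=\prod_kp_k$ columns. If the columns have unit norm, its number of free parameters is only
$$d=\sum_{k=1}^K(m_k-1)p_k .$$

Shakeri, Bajwa and Sarwate [1] studied the minimax mean squared error $\varepsilon^*$ over a neighborhood of radius $r$. For $N$ samples, noise variance $\sigma^2$ and coefficient covariance $\Sigma_x$, their main theorem states that
$$\varepsilon^*\ge\frac t4\min\left\{p,\ \frac{r^2}{2K},\ \frac{\sigma^2\left(c_1d-\frac K2\log_22K-2\right)}{4NK\|\Sigma_x\|_2}\right\}\tag{1}$$
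for $0<t<1$ and $0<c_1<(1-t)/(8\log2)$. They gave a converse in a special case with $K=2$ and suggested that their bounds may be tight more generally. We find the correct form of (1), and determine when it can be attained without observing the coefficients.

### A. Our Contributions

Our first result holds for every coefficient distribution, reference dictionary and radius:
$$\varepsilon^*\ge\left(\frac1p+\frac{\kappa_d}{r^2}+\frac{N\|\Sigma_x\|_2}{\sigma^2d}\right)^{-1},\qquad\kappa_d\le10,\quad\lim_{d\to\infty}\kappa_d=1 .$$
The constant in the last term cannot be improved at any reference dictionary.

Our second result concerns coefficients with $s$ standard Gaussian entries in uniformly random positions. Put $\theta=s/p$ and
$$J=J(\sigma,\theta)=\mathbb E\left[Z^2\min\left\{1,\theta e^{Z^2/(2\sigma^2)}\right\}\right],\qquad Z\sim\mathcal N(0,1).\tag{2}$$
Under the conditions of Section V, which allow any $K$ and overcomplete factors, we prove matching upper and lower bounds:
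$$\varepsilon^*\asymp\min\left\{r^2,\ \frac dN\cdot\frac{\sigma^2+\sigma^8}{\theta J}\right\}.$$
There are no logarithmic gaps. In this setting the rate $\sigma^2d/(N\theta)$ of the general bound is correct exactly when $\sigma^2\log p=O(1)$.

### B. Relationship to Previous Work

Jung, Eldar and Görtz [2] proved minimax lower bounds for unstructured dictionaries, and [1] extended them to KS dictionaries. Both works apply Fano's inequality after revealing the coefficients or their supports. The converse in [1] assumes $K=2$, an identity reference, coefficients in $\{-1,0,1\}$, and perturbations that shrink as $N^{-1/2}$. Sufficient sample sizes for local identification appear in [3]–[5]. In particular, [4] obtains $\max_kO(m_kp_k^3\epsilon_k^{-2})$ samples for factor errors $\epsilon_k$ under separable sparsity. We know of no later improvement of (1), and of no matching bounds for overcomplete KS dictionaries.

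Our lower bounds use the van Trees inequality [6], of which manifold versions are known [7], [8]. Choosing the prior through a Dirichlet eigenvalue is also classical [9]. The extra ingredient here is that the relevant families of KS dictionaries are minimal submanifolds of a sphere, so their curvature enters through one explicit term.

The principle that the first informative moment fixes the exponent of $\sigma$ at high noise is developed in [10], [11]. We obtain the exponent together with the dependence on dimension and sparsity. Truncating a likelihood ratio, as in (2), is standard for sparse mixtures [12]. Our estimators adapt the nonlinear and fourth-order statistics of independent component analysis [13], [14], and the confidence boosting of [15].

### C. Notational Convention and Preliminaries

The norm $\|\cdot\|$ is Euclidean for vectors and Frobenius for matrices, and $\|\cdot\|_2$ is the spectral norm. The columns of $A$ are $a_j$, and $A_S$ is the submatrix with columns in $S$. Scalar functions act entrywise. The coherence of $A$ is $\max_{i\ne j}|\langle a_i,a_j\rangle|$. We say that $A$ satisfies $\mathsf{RIP}(s,\delta)$ if $\|A_S^\top A_S-I\|_2\le\delta$ whenever $|S|\le s$. It is a tight frame if $AA^\top$ is a multiple of $I$. Constants $c,C$ are positive and absolute unless stated otherwise.

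We use three standard results.

1. *Cheng's theorem* [16]. On a complete $n$-dimensional manifold with nonnegative Ricci curvature, the first Dirichlet eigenvalue of a geodesic ball of radius $r$ is at most $\nu_n/r^2$. Here $\nu_n$ is the eigenvalue of the Euclidean unit ball.
2. *Kirszbraun's theorem* [17]. A Lipschitz map from a subset of a Euclidean space into a Euclidean space extends to the whole space with the same constant.
3. *Gaussian Poincaré and concentration inequalities* [18]. If $u\sim\mathcal N(0,\Sigma)$ and $f$ is 1-Lipschitz with $\mathbb Ef(u)=0$, then $\mathbb Ef(u)^2\le\|\Sigma\|_2$ and $\mathbb Ef(u)^4\le C\|\Sigma\|_2^2$.

Set $\kappa_n=4\nu_n/n^2$. The trial function $1-\|\xi\|^2$ gives $\kappa_n\le2+8/n$. Also $\kappa_n\to1$, since $\sqrt{\nu_n}$ is the first positive zero of the Bessel function of order $n/2-1$.

## II. Problem Formulation

Let $m_k\ge2$, $m\le p$ and $P=\sum_kp_k$. Let $\mathcal D$ be the set of products $\bigotimes_kD_k$ whose factors have unit-norm columns. We observe $N$ independent copies of
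$$y=Dx+\eta,\qquad\eta\sim\mathcal N(0,\sigma^2I_m),$$
where $x$ is independent of $\eta$. The law of $x$ and the value $\sigma>0$ are known. For a reference $D_0\in\mathcal D$, the true dictionary lies in
$$\mathcal X=\{D\in\mathcal D:\|D-D_0\|<r\}.$$

### A. Minimax Risk

As in [1], the minimax risk is
$$\varepsilon^*=\inf_{\widehat D}\sup_{D\in\mathcal X}\mathbb E\|\widehat D-D\|^2 .$$
The constant estimators $0$ and $D_0$ show that $\varepsilon^*\le\min\{p,r^2\}$.

The tangent space $T_A$ of $\mathcal D$ at $A=\bigotimes_kA_k$ consists of the matrices
$$V=\sum_kA_1\otimes\cdots\otimes U_k\otimes\cdots\otimes A_K,$$
where each column of $U_k$ is orthogonal to the corresponding column of $A_k$. The summands are orthogonal column by column. Hence $\dim T_A=d$ and
$$\|V\|^2=\sum_k\frac p{p_k}\|U_k\|^2,\qquad\langle a_j,v_j\rangle=0,\qquad\|v_j\|^2\le\frac Pp\|V\|^2.\tag{3}$$
Let $\Pi_A$ be the orthogonal projection onto $T_A$.

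If $\mathbb E\|x\|^2<\infty$, the density of $y$ can be differentiated in the dictionary under the expectation over $x$. The score at $A$ in direction $V$ is
$$\sigma^{-2}\,\mathbb E\left[\langle Vx,\eta\rangle\mid y\right].\tag{4}$$
Its second moment is the Fisher information $I_A(V)$. Revealing side information can only increase it.

### B. Coefficient Distribution

*General coefficients* have mean zero and covariance $\Sigma_x$.

*Sparse Gaussian coefficients* have a random support $S$ of size $s$, and $x_S\sim\mathcal N(0,I_s)$ given $S$. Under *random sparsity*, $S$ is a uniform $s$-subset of $\{1,\dots,p\}$. Under *separable sparsity*, it is a product of independent uniform subsets of fixed sizes, one for each mode. In both cases $\mathbb P(j\in S)=\theta$ and $\Sigma_x=\theta I$. If the nonzero entries have variance $\sigma_a^2$, replace $\sigma$ by $\sigma/\sigma_a$ throughout.

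We write $\mathbb E_q$ for expectation over a scalar $u\sim\mathcal N(0,\sigma^2+q)$, and put
$$\beta=\frac1{\sigma^2(1+\sigma^2)},\qquad\ell(u)=e^{\beta u^2/2},\qquad\ell_*=\frac\sigma{\sqrt{1+\sigma^2}} .$$
Then $\mathbb E_1F=\ell_*\mathbb E_0[\ell F]$ for any function $F$. Substituting $t=Z^2/2$ in (2) gives
$$J=\frac2{\sqrt\pi}\int_0^\infty\sqrt t\,e^{-t}\min\{1,\theta e^{t/\sigma^2}\}\,dt.\tag{5}$$
It follows that
$$\max\{\theta,c\theta^{\sigma^2}\}\le J\le1,\qquad\text{and}\qquad J\le3\theta\ \text{ if }\sigma^2\ge2.\tag{6}$$

## III. Lower Bound for General Distribution

**Theorem 1.** *For every $D_0\in\mathcal D$, every $r>0$ and every coefficient distribution with mean zero and covariance $\Sigma_x$,*
$$\varepsilon^*\ge\left(\frac1p+\frac{\kappa_d}{r^2}+\frac{N\|\Sigma_x\|_2}{\sigma^2d}\right)^{-1}.\tag{7}$$

*Outline of Proof:* We place a smooth prior on the whole family of KS dictionaries and integrate by parts. The three terms in (7) come from the curvature of the family, the information in the prior, and the information in the data. The following lemma isolates this argument. All lemmas are proved in the Appendix.

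**Lemma 1.** *Let $\mathcal M$ be a compact connected Riemannian manifold of dimension $n\ge1$, without boundary, with nonnegative Ricci curvature and Laplacian $\mathcal L$. Let $\Phi:\mathcal M\to\mathcal D$ be an isometric immersion whose image contains $D_0$, with $\mathcal L\Phi=-(n/p)\Phi$. Suppose that $I_A(V)\le\bar I\|V\|^2$ whenever $A=\Phi(\xi)\in\mathcal X$ and $V$ is in the range of $d\Phi_\xi$. Then*
$$\varepsilon^*\ge\left(\frac1p+\frac{\kappa_n}{r^2}+\frac{N\bar I}n\right)^{-1}.$$

*Proof of Theorem 1:* Take $\mathcal M=\prod_k(\mathbb S^{m_k-1})^{p_k}$, with the metric on the $k$th block multiplied by $p/p_k$, and let $\Phi=\bigotimes_kD_k$. This manifold has nonnegative curvature, and $\Phi$ is an isometric immersion by (3). Linear functions on $\mathbb S^{m_k-1}$ have Laplace eigenvalue $-(m_k-1)$. Since $\Phi$ is linear in each factor,
$$\mathcal L\Phi=-\sum_k\frac{p_k}p(m_k-1)\Phi=-\frac dp\Phi .$$
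By (4) and Jensen's inequality, $I_A(V)\le\sigma^{-2}\|\Sigma_x\|_2\|V\|^2$. Lemma 1 now gives (7). ∎

No bound in terms of the covariance can have a better leading constant.

**Proposition 1.** *Fix the dimensions, $D_0$, $r$, $\sigma$ and $\sigma_x>0$. There is a sequence of zero-mean coefficient distributions, indexed by $N$ and with covariance $\sigma_x^2I$, for which $N\varepsilon^*\to\sigma^2d/\sigma_x^2$.*

## IV. Lower Bound for Sparse Distributions

Define
$$\mathcal B(t)=\left(\frac1p+\frac{10}{r^2}+\frac1t\right)^{-1}\ge\frac1{12}\min\{p,r^2,t\}.$$
For sparse Gaussian coefficients, Theorem 1 gives $\varepsilon^*\ge\mathcal B(d\sigma^2/(N\theta))$. Stronger bounds hold when the noise hides the coefficients.

**Theorem 2.** *Suppose the coefficients are sparse Gaussian, with $s\le p/2$ and $p\ge4$.*

*(a) Under random or separable sparsity,*
$$\varepsilon^*\ge\mathcal B\left(\frac{d\sigma^4}{2Ns\theta}\right).$$

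*(b) Under random sparsity, if every $D\in\mathcal X$ has coherence at most $1/2$ and $\|D\|_2^2\le\bar\Lambda$, then*
$$\varepsilon^*\ge\mathcal B\left(\frac{d(\sigma^2+\sigma^4)}{15\bar\Lambda N\theta J}\right).$$

*(c) Under random sparsity, if the factors of $D_0$ are tight frames, $\Lambda=p/m$ and $\sigma^2\ge4\Lambda$, then*
$$\varepsilon^*\ge\mathcal B\left(\frac{c\,d\sigma^8}{\Lambda^4N\theta^2}\right).$$

Part (a) removes both the restricted isometry assumption and the factor $3^{4K}$ from Theorems 2 and 3 of [1]. Parts (b) and (c) rely on three lemmas. The first is also used for the converse.

**Lemma 2.** *Let $z$ be a standard Gaussian vector. Let $a_j$ be unit vectors whose Gram matrix has spectral norm at most $\Lambda$ and off-diagonal entries at most $\mu\le1/2$ in absolute value. Let $v_j\perp a_j$. Let $F_j$ be odd functions with $\mathbb EF_j(Z)^2<\infty$, and put $f_j=\mathbb E[ZF_j(Z)]$. Then*
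$$\mathbb E\Big(\sum_jF_j(\langle a_j,z\rangle)\langle v_j,z\rangle\Big)^2\le\sum_j\|v_j\|^2\Big[2\Lambda f_j^2+(1+3\mu\Lambda)\big(\mathbb EF_j(Z)^2-f_j^2\big)\Big].$$
*In particular, the left side is at most $3\Lambda\sum_j\|v_j\|^2\,\mathbb EF_j(Z)^2$.*

**Lemma 3.** *Under random sparsity with $s\le p/2$, let $A\in\mathcal D$ have coherence at most $1/2$ and $\|A\|_2^2\le\bar\Lambda$. Then $I_A(V)\le15\bar\Lambda\beta\theta J\|V\|^2$ for all $V\in T_A$.*

**Lemma 4.** *Under random sparsity with $s\le p/2$ and $p\ge4$, let $AA^\top=\Lambda I$ and $\sigma^2\ge4\Lambda$. If $\Omega$ is antisymmetric, then $I_A(\Omega A)\le C\Lambda^3\theta^2\sigma^{-8}\|\Omega A\|^2$.*

*Proof of Theorem 2:* For (a), reveal $S$. Then $y$ is Gaussian with covariance $\Sigma=\sigma^2I+A_SA_S^\top$. Since $\|A_S\|_2^2\le s$, its Fisher information is
$$\tfrac12\|\Sigma^{-1/2}(V_SA_S^\top+A_SV_S^\top)\Sigma^{-1/2}\|^2\le2s\sigma^{-4}\|V_S\|^2 .$$
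Average over $S$ and apply Lemma 1 to the manifold used for Theorem 1. Part (b) follows in the same way from Lemma 3.

For (c), take $\mathcal M=\prod_kSO(m_k)$ and $\Phi=\bigotimes_kR_kD_{0,k}$. Give the $k$th group its Frobenius metric multiplied by $p/m_k$. This metric is bi-invariant, so the curvature is nonnegative. Because $D_{0,k}D_{0,k}^\top=(p_k/m_k)I$, the map $\Phi$ is an isometric immersion.

The squares of an orthonormal basis of the antisymmetric $m_k\times m_k$ matrices sum to $-\frac{m_k-1}2I$. Thus $\mathcal L\Phi=-(n/p)\Phi$, where
$$n=\sum_k\frac{m_k(m_k-1)}2\ge\frac d{2\Lambda}.$$
Every tangent vector at $A=\Phi(\xi)$ has the form $\Omega A$ with $\Omega$ antisymmetric. Lemmas 1 and 4 complete the proof. ∎

## V. Converse

From now on the coefficients are sparse Gaussian with random sparsity. Put
$$\lambda=\log p,\qquad\delta=\lambda^{-3/2},\qquad\Lambda=\|D_0\|_2^2 .$$
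We make three assumptions.

- **(A1)** $D_0$ satisfies $\mathsf{RIP}(2s,\delta)$.
- **(A2)** $\Lambda s^3\le p^{9/10}$ and $s\le d$.
- **(A3)** $r^2\le\delta^2p/(\Lambda P)$.

If $D_0$ is overcomplete and $\delta<1$, then $s\le d$ already follows from (A1). As an example, let $K\ge2$ and let each factor be the union of the standard basis and a Hadamard basis of $\mathbb R^n$. These factors are tight frames, and (A1)–(A2) hold whenever $2s\le\delta\sqrt n$.

Define
$$N_0=P\left(1+\frac{\Lambda^2s^2d\lambda}p\right),\qquad\sigma_0^2=\frac{\theta N_0r^2}d,\qquad L=\log\left(2+\frac{\sigma_0}\sigma\right).$$
Assumptions (A2)–(A3) give $\sigma_0^2\le2\delta^2$ for large $p$. The sample size condition below therefore matters only at very low noise.

**Theorem 3.** *Assume (A1)–(A3). Suppose that either $\sigma\ge\sigma_0$ or $N\ge C_0N_0L^2$, where $C_0$ is a sufficiently large absolute constant.*

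*(a) If $\sigma^2\le1/\log p$ and $p$ exceeds an absolute constant, then, with absolute implied constants,*
$$\varepsilon^*\asymp\min\left\{r^2,\frac{d\sigma^2}{N\theta}\right\}.$$
*Moreover,*
$$\varepsilon^*=(1+o(1))\frac{d\sigma^2}{N\theta}$$
*along any sequence of such problems with $p\to\infty$, $\sigma^2\log p\to0$, $N/(N_0L^2)\to\infty$ and $d\sigma^2/(N\theta)=o(r^2)$.*

*(b) Let $\sigma>0$ be arbitrary, and let $p$ exceed a constant depending only on $\Lambda$. If $\sigma^2>4\Lambda$, assume also that the factors of $D_0$ are tight frames. Then, with implied constants depending only on $\Lambda$,*
$$\varepsilon^*\asymp\min\left\{r^2,\ \frac{d(\sigma^2+\sigma^8)}{N\theta J(\sigma,\theta)}\right\}.$$
*The upper bound does not require the tight frame assumption.*

### A. KS Dictionary Learning Algorithm

The basic step takes a center $A\in\mathcal X$, a radius $\rho\le r$ and $n$ samples. It estimates a dictionary known to lie in
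$$\mathcal U=\{D\in\mathcal X:\|D-A\|\le\rho\}.$$
The next lemma says that $\mathcal U$ is nearly flat.

**Lemma 5.** *Let $A,D,D'\in\mathcal D$, with $D$ and $D'$ within distance $\rho$ of $A$. If $\gamma=\rho\sqrt{P/p}\le1/20$, then*
$$\|D-A\|_2\le2\gamma\|A\|_2,\qquad\|\Pi_A(D'-D)\|\ge(1-5\gamma)\|D'-D\|.$$

By (A3) and Lemma 5, for large $p$ every member of $\mathcal X$ is within $2\delta$ of $D_0$ in spectral norm. It therefore satisfies $\mathsf{RIP}(2s,C\delta)$ and has squared spectral norm at most $4\Lambda$. Furthermore,
$$\|D-A\|_2\le\epsilon:=4\rho\sqrt{\Lambda P/p}\le4\delta\qquad(D\in\mathcal U).$$

*a) Coefficient estimate.* If $\sigma^2>1/\lambda$, set $\widehat x=0$. Otherwise define
$$\|z\|_*=\max_{|\mathcal I|\le2s}\|A_{\mathcal I}^\top z\|,\qquad\widetilde x_j(y)=\inf_{x'\ s\text{-sparse}}\left\{x'_j+2\|y-Ax'\|_*\right\}.$$
The restricted isometry property gives $\|x-x'\|\le2\|A(x-x')\|_*$ for $s$-sparse $x,x'$. Hence $\widetilde x(Ax)=x$ for such $x$, and each $\widetilde x_j$ is 2-Lipschitz for $\|\cdot\|_*$. This is McShane's extension formula [17].

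Write $\operatorname{soft}_t(u)=\operatorname{sign}(u)(|u|-t)_+$. With $C_1$ a large absolute constant, set
$$\widehat x=\operatorname{soft}_{t_2}(\widetilde x),\qquad t_2=C_1(\sigma+\epsilon)\sqrt{s\lambda}.$$

*b) Dictionary estimate.* Put $t_1=C_1(\sigma+\delta)\sqrt\lambda$ and $\phi(u)=\min\{1,\theta\ell_*\ell(u)\}$. Choose the odd function
$$h(u)=\begin{cases}\operatorname{soft}_{t_1}(u),&\sigma^2\le1/\lambda,\\ u\left(\phi(u)-\mathbb E[Z^2\phi(\sigma Z)]\right),&1/\lambda<\sigma^2\le2,\\ u^3-3\sigma^2u,&\sigma^2>2.\end{cases}$$
Form the statistic
$$\Psi(y)=\Pi_A\left[(y-A\widehat x(y))\,h(A^\top y)^\top\right].$$
We will show that, for a suitable $\alpha>0$,
$$\|\mathbb E_{D'}\Psi-\mathbb E_D\Psi\|\ge\alpha\|D'-D\|\qquad(D,D'\in\mathcal U).\tag{8}$$
By Kirszbraun's theorem, the map $\mathbb E_D\Psi\mapsto D$ then extends to a $1/\alpha$-Lipschitz map on $T_A$. Apply this map to the sample mean of $\Psi$ to obtain $\widehat D$. It satisfies
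$$\mathbb E_D\|\widehat D-D\|^2\le\frac{\mathbb E_D\|\Psi\|^2}{n\alpha^2}.\tag{9}$$

### B. Analysis of the Algorithm

**Lemma 6.** *Assume (A1)–(A3), $\sigma^2\le1/\lambda$, and that $p$ exceeds an absolute constant. Put $\varsigma=(\sigma+\delta)\sqrt\lambda$. For every $D\in\mathcal U$,*
$$\left(\mathbb E\|\widehat D-D\|^2\right)^{1/2}\le n^{-1/2}\left[(1+C\varsigma)\sigma\sqrt{d/\theta}+C\rho\sqrt{N_0}\right].$$

**Lemma 7.** *Assume (A1)–(A3), $\sigma^2>1/\lambda$, and that $p$ exceeds a constant depending on $\Lambda$. With $A=D_0$, $\rho=r$ and $n=N$, every $D\in\mathcal X$ satisfies*
$$\mathbb E\|\widehat D-D\|^2\le C_\Lambda\frac{d(\sigma^2+\sigma^8)}{N\theta J}.$$

*Proof of Theorem 3:* The lower bounds in (a) follow from Theorem 1. The lower bound in (b) follows from Theorem 2(b) when $\sigma^2\le4\Lambda$, and otherwise from Theorem 2(c) and $J\ge\theta$.

Recall that $\varepsilon^*\le r^2$. Lemma 7 gives the upper bound when $\sigma^2>1/\lambda$. In the remaining range $J\asymp1$ by (6), so it suffices to prove the upper bounds in (a).

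Write $X=d\sigma^2/(N\theta)$. If $\sigma\ge\sigma_0$, Lemma 6 with $A=D_0$ and $\rho=r$ gives risk at most $CX$. For the other claims we first shrink the radius. Fix $\zeta\in(0,1/2]$, assume $N\ge C_\zeta N_0L^2$, and put
$$\rho_*=\zeta\sigma\sqrt{d/(\theta N_0)}=\zeta r\sigma/\sigma_0 .$$

Suppose that $D$ is within $\rho\ge\rho_*$ of the current center. By Lemma 6 and Markov's inequality, $O_\zeta(N_0)$ samples give an estimate with error less than $\rho/12$, with probability at least $3/4$. Move it by at most $\rho/12$ into a fixed countable dense subset of $\mathcal X$. If this is impossible, use the current center.

Repeat this on $b$ independent batches. Select an estimate that is within $\rho/3$ of more than half of the estimates, again keeping the current center if none exists. By Hoeffding's inequality, with probability at least $1-e^{-b/8}$ the new center is within $\rho/2$ of $D$.

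Starting from $(D_0,r)$, we reach a radius at most $\rho_*$ in $O_\zeta(L)$ rounds. Spend at most $\zeta N$ samples on these rounds, so that $b\ge c_\zeta N/(N_0L)$. Run the basic step on the remaining samples, and project the result onto the closed Frobenius ball of radius $r$ about $D_0$.

We have $r^2\le e^{2L}XN/N_0$. Failed rounds therefore contribute at most
$$4r^2\,O_\zeta(L)\,e^{-b/8}\le\zeta X$$
to the risk, provided $C_\zeta$ is large enough. Lemma 6 now yields
$$\varepsilon^*\le\left(\frac{(1+C\varsigma+C\zeta)^2}{1-\zeta}+\zeta\right)X.$$
Taking $\zeta=1/2$ proves the order bound. Along the sequences in (a) we have $\varsigma\to0$, and $\zeta$ can be arbitrarily small. This proves the exact constant. ∎

## VI. Discussion

Table I gives the order of the bounds for large $N$. Its sparse rows assume the hypotheses of Theorem 3 with $\Lambda$ bounded, and follow by splitting the integral (5) at $t=\sigma^2\log(1/\theta)$. In those rows the last column is the minimax risk itself.

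**Table I. Orders of the bounds, in units of $d/N$**

| Coefficients | Lower bound in [1] | This paper |
|---|---|---|
| General | $\sigma^2/(K\lVert\Sigma_x\rVert_2)$ | $\sigma^2/\lVert\Sigma_x\rVert_2$ |
| Sparse Gaussian, $\sigma^2\le1/\log p$ | $\sigma^2/(K\theta)$ | $\sigma^2/\theta$ |
| Sparse Gaussian, $1/\log p\le\sigma^2\le1/2$ | $\sigma^2/(K\theta)$ | $\sigma/(\theta^{1+\sigma^2}\sqrt{\log p})$ |
| Sparse Gaussian, $\sigma^2=1$ | $1/(K\theta)$ | $1/(\theta^2\log^{3/2}p)$ |
| Sparse Gaussian, $\sigma^2\ge2$ | $\max\{\sigma^2/K,\ \sigma^4/(3^{4K}s)\}/\theta$ | $\sigma^8/\theta^2$ |

**Dependence on the tensor order.** The bound (7) always exceeds (1). Indeed, (1) is positive only if $d>8$. Then $\kappa_d<3$, and the two bounds can be compared term by term. The factors $1/K$ and $3^{-4K}$ in [1] do not reflect a statistical advantage of higher-order tensors.

**Cost of unobserved coefficients.** Theorem 1 remains valid when the coefficients are revealed. Theorem 3(a) thus shows that hiding them costs nothing to first order at low noise. Once $\sigma^2\log p$ is large, most nonzero entries cannot be located, and the risk increases by the factor $(1+\sigma^6)/J$. At high noise the hardest perturbations are rotations of tight frames, which leave the covariance of $y$ unchanged.

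**Role of the assumptions.** Some restriction like (A3) is necessary. Negating a column of a factor with the most columns moves $D_0$ by $2\sqrt{p/\max_kp_k}$ without changing the law of the data. For larger radii, $\varepsilon^*\ge p/\max_kp_k$ for every $N$. Assumption (A3) is within a factor $O(\Lambda K\log^3p)$ of this limit on $r^2$.

Some sample size condition is also necessary as $\sigma\to0$. If $s<p_k$, a given column of the $k$th factor appears in no sample with probability at least $(1-s/p_k)^N$. On that event the data carry no information about it. This is the coupon collector obstruction discussed in [2].

## VII. Conclusion

We have given the sharp form of the general minimax lower bound for KS dictionary learning. We have also determined the minimax rate at every noise level in a sparse Gaussian model with overcomplete dictionaries. The general bound needs no additional hypotheses, but the matching rate does. We have not determined the rate for sparsity beyond (A1)–(A2), its exact dependence on $\Lambda$ outside the low-noise range, or the high-noise rate around references that are not tight frames. Our estimators are not claimed to run in polynomial time.

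## Appendix

### Proof of Lemma 1

Let $\Phi(\xi_0)=D_0$. The geodesic ball of radius $r$ about $\xi_0$ maps into $\mathcal X$. Fix $\nu>\nu_n$. Cheng's theorem gives a smooth $\varphi$, compactly supported in this ball, with
$$\int\varphi^2=1,\qquad\int\|\nabla\varphi\|^2\le\nu/r^2 .$$
Use $\varphi^2$ as the prior density, and let $f_\xi(Y)$ be the density of all $N$ observations. Projecting if necessary, assume $\|\widehat D\|\le\sqrt p$.

For fixed $Y$, the function $F(\xi)=\frac12\|\widehat D(Y)-\Phi(\xi)\|^2$ satisfies
$$\nabla F=-d\Phi^*(\widehat D-\Phi),\qquad\mathcal LF=n+\frac np\langle\widehat D-\Phi,\Phi\rangle .$$
Multiply the second identity by $\varphi^2f_\xi(Y)$, integrate by parts on $\mathcal M$, and integrate over $Y$. This gives
$$n=\mathbb E\left\langle\widehat D-\Phi,\ d\Phi\big(\nabla\log(\varphi^2f_\xi)\big)-\frac np\Phi\right\rangle .$$
Since $\|\Phi\|^2=p$, the matrix $\Phi$ is orthogonal to the range of $d\Phi$. The score has mean zero given $\xi$, so it is uncorrelated with $\nabla\log\varphi^2$. The Cauchy–Schwarz inequality yields
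$$n^2\le\mathbb E\|\widehat D-\Phi\|^2\left(\frac{4\nu}{r^2}+Nn\bar I+\frac{n^2}p\right).$$
The Bayes risk is at most the maximum risk. Let $\nu\downarrow\nu_n$. ∎

### Proof of Proposition 1

Theorem 1 gives the lower limit. For the upper limit let $a=N^{1/4}$, and let $x$ have at most one nonzero entry. Entry $j$ equals $2ja$ or $-(2j-1)a$, with respective probabilities
$$\frac{\sigma_x^2}{2j(4j-1)a^2},\qquad\frac{\sigma_x^2}{(2j-1)(4j-1)a^2}.$$
The remaining probability is placed at $x=0$. For large $N$ this defines a distribution with mean zero and covariance $\sigma_x^2I$.

Rounding $\|y\|/a$ identifies $x$ whenever $\|\eta\|<a/2$. Thus all $N$ coefficient vectors are recovered except with probability $o(1/N)$. Chernoff's inequality shows that, with the same exceptional probability,
$$W_j:=\sum_{n=1}^Nx_{nj}^2=(1+O(N^{-1/8}))N\sigma_x^2\qquad\text{for all }j.$$
Let $\widetilde D$ be the least squares estimate based on the true coefficients. Given the coefficients, the columns of $\widetilde D-D$ are independent $\mathcal N(0,\sigma^2I/W_j)$ vectors.

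The immersion used for Theorem 1 identifies only factors that differ by signs with product one. Hence $\mathcal D$ is a compact embedded submanifold. A nearest point $\widehat D\in\mathcal D$ to $\widetilde D$ therefore satisfies, uniformly in $D$,
$$\widehat D-D=\Pi_D(\widetilde D-D)+O(\|\widetilde D-D\|^2).$$
Its risk is $(1+o(1))\sigma^2d/(N\sigma_x^2)$. The loss is at most $4p$, so the exceptional events, including the use of recovered coefficients, add only $o(1/N)$. ∎

### Proof of Lemma 2

Expand $F_j=\sum_{k\text{ odd}}f_{jk}\mathsf h_k$ in orthonormal Hermite polynomials, so that $f_{j1}=f_j$. Since $v_j\perp a_j$, the variable $\mathsf h_k(\langle a_j,z\rangle)\langle v_j,z\rangle$ lies in the Gaussian chaos of degree $k+1$. Different values of $k$ therefore give orthogonal terms.

Fix $k$. Let $W$ have columns $w_j=f_{jk}v_j$, and let $G=A^\top A$. By Wick's formula, the second moment of the $k$th term is
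$$\sum_{i,j}G_{ij}^k\langle w_i,w_j\rangle+k\sum_{i\ne j}G_{ij}^{k-1}\langle a_i,w_j\rangle\langle a_j,w_i\rangle .$$
The second expression is at most $k\mu^{k-1}\|A^\top W\|^2\le k\mu^{k-1}\Lambda\|W\|^2$. For $k=1$ the total is at most $2\Lambda\|W\|^2$.

For $k\ge3$, we have $\sum_jG_{ij}^2\le\Lambda$, so the matrix $(G_{ij}^k)$ has absolute row sums at most $1+\mu\Lambda$. Also $k\mu^{k-1}\le3\mu/2$. The total is then at most $(1+3\mu\Lambda)\|W\|^2$. Sum over $k$. ∎

### Proof of Lemma 3

List $S$ in uniformly random order as $j_1,\dots,j_s$. Put
$$w_i=x_{j_i}a_{j_i}+\eta,\qquad u_i=\langle a_{j_i},w_i\rangle .$$
By (3), $\langle v_{j_i},\eta\rangle=\langle v_{j_i},w_i\rangle$. The indices, the other $s-1$ coefficients and $w_i$ together determine $y$. Given these, $x_{j_i}$ has mean $u_i/(1+\sigma^2)$. The score (4) therefore equals
$$\beta\,\mathbb E\Big[\sum_{i=1}^su_i\langle v_{j_i},w_i\rangle\Bigm|y\Big].$$
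Call $u$ *large* if $\theta\ell(u)>1$, and *small* otherwise. Then $J=J_1+J_2$, where
$$(1+\sigma^2)J_1=\mathbb E_1[u^21_{\rm large}],\qquad(1+\sigma^2)J_2=\theta\,\mathbb E_1[u^2\ell(u)1_{\rm small}].$$

*Large terms.* Condition on $S$ and apply Lemma 2 to the standard Gaussian vector $(x_S,\eta/\sigma)$. The unit vectors defining $u_i/\sqrt{1+\sigma^2}$ have Gram matrix $(I+\sigma^2A_S^\top A_S)/(1+\sigma^2)$. After averaging over $S$, the sum of the large terms has second moment at most
$$3\bar\Lambda\sigma^2(1+\sigma^2)\theta J_1\|V\|^2 .$$

*Small terms.* Fix $i$ and condition on the other indices and coefficients. Let $\mathcal I$ be the set of the $p'=p-s+1$ unused indices. Write $\ell_j=\ell(\langle a_j,w\rangle)$. Relative to counting measure on $\mathcal I$ times $\mathcal N(0,\sigma^2I)$, the pair $(j_i,w_i)$ has density $\ell_*\ell_j/p'$ at $(j,w)$.

Conditioning further on $w_i=w$, the mean of the $i$th small term is $Q(w)/\sum_{j\in\mathcal I}\ell_j$, where
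$$Q(w)=\sum_{j\in\mathcal I}F(\langle a_j,w\rangle)\langle v_j,w\rangle,\qquad F(u)=u\ell(u)1_{\rm small}(u).$$
Since $\sum_{j\in\mathcal I}\ell_j\ge p'$, Lemma 2 bounds the second moment of this mean by
$$\frac{\ell_*}{p'^2}\,\mathbb E_{w\sim\mathcal N(0,\sigma^2I)}Q(w)^2\le\frac{3\bar\Lambda\sigma^2}{p'^2}\,\mathbb E_1[u^2\ell(u)1_{\rm small}]\,\|V\|^2 .$$
Now condition on $y$, use the triangle inequality over $i$, and note that $s/p'\le2\theta$. The conditional mean of the sum of the small terms has second moment at most
$$12\bar\Lambda\sigma^2(1+\sigma^2)\theta J_2\|V\|^2 .$$
The lemma follows from $(\sqrt{3J_1}+\sqrt{12J_2})^2\le15J$. ∎

### Proof of Lemma 4

Put $\tau=\sigma/\sqrt\Lambda\ge2$ and $u=x+\tau z$, where $z\sim\mathcal N(0,I_p)$. In this proof, $\beta$ and $\ell$ are evaluated at noise level $\tau$. The antisymmetric matrix $\Omega'=A^\top\Omega A/\Lambda$ satisfies
$$A\Omega'=\Omega A,\qquad\|\Omega'\|^2=\|\Omega A\|^2/\Lambda .$$
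Under the dictionary $e^{t\Omega}A$, the observation has the law of $Ae^{t\Omega'}u$. Hence $I_A(\Omega A)$ is at most the Fisher information of $e^{t\Omega'}u$ at $t=0$.

The density of $u$ is proportional to $e^{-\|u\|^2/(2\tau^2)}\mathsf e_s(\ell_1,\dots,\ell_p)$, where $\ell_j=\ell(u_j)$ and $\mathsf e_s$ is the elementary symmetric polynomial. With $\pi_j=\mathbb P(j\in S\mid u)$, the score is, up to sign,
$$\beta\sum_{i<j}\Omega'_{ij}u_iu_j(\pi_i-\pi_j).$$
The summands are orthogonal, because the density and the $\pi_j$ are even in every coordinate.

Since all $\ell_j\ge1$, we have $s\,\mathsf e_s(\ell_3,\dots,\ell_p)\ge(p-s-1)\,\mathsf e_{s-1}(\ell_3,\dots,\ell_p)$. Thus
$$|\pi_1-\pi_2|=|\ell_1-\ell_2|\,\frac{\mathsf e_{s-1}(\ell_3,\dots,\ell_p)}{\mathsf e_s(\ell_1,\dots,\ell_p)}\le4\theta|\ell_1-\ell_2| .$$
Also $0\le\ell_j-1\le\beta u_j^2\ell_j/2$. Given $S$, the $u_j$ are independent centered Gaussians with variance at most $1+\tau^2$, and $\beta(1+\tau^2)\le1/4$. Therefore
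$$\beta^2\,\mathbb E[u_1^2u_2^2(\pi_1-\pi_2)^2]\le C\theta^2\beta^4\,\mathbb E[u_1^6u_2^2e^{\beta u_1^2}]\le C\theta^2\tau^{-8}.$$
Multiplying by $\|\Omega'\|^2/2$ proves the lemma. ∎

### Proof of Lemma 5

Let $c_k=\langle D_k,A_k\rangle/p_k$. Then $\prod_kc_k=1-\|D-A\|^2/(2p)>0$. After negating an even number of factors of $D$, we may assume all $c_k>0$. Hence
$$\sum_k(1-c_k)\le-\log\prod_kc_k\le\rho^2/p .$$
Since $\|D_k-A_k\|^2=2p_k(1-c_k)$, Cauchy–Schwarz gives $\sum_k\|D_k-A_k\|\le\sqrt2\gamma$. The same holds for $D'$. Expanding the product and using $\|A_k\|_2\ge1$ gives
$$\|D-A\|_2\le(e^{\sqrt2\gamma}-1)\|A\|_2\le2\gamma\|A\|_2 .$$

Put $F_k=D'_k-D_k$ and $\mathcal N^2=\sum_k(p/p_k)\|F_k\|^2$. Telescope $D'-D$ into $K$ terms, the $k$th having $F_k$ in position $k$. Replacing its other factors by those of $A$ changes it by at most $2\rho\|F_k\|/\sqrt{p_k}$. The total change is at most $2\gamma\mathcal N$.

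Next remove from each column of $F_k$ its component along the corresponding column of $A_k$. For unit vectors $a,b,b'$,
$$\langle b'-b,a\rangle=\left\langle b'-b,\ a-\tfrac12(b+b')\right\rangle.\tag{10}$$
So this step changes $F_k$ by at most $\gamma_k\|F_k\|$, where $\gamma_k=\frac12(\|D_k-A_k\|+\|D'_k-A_k\|)$ and $\sum_k\gamma_k\le\sqrt2\gamma$.

The result is a matrix $V\in T_A$ with $\|D'-D-V\|\le3.5\gamma\mathcal N$ and $\|V\|\ge(1-\sqrt2\gamma)\mathcal N$. In particular $\|D'-D\|\ge\frac34\mathcal N$. The distance from $D'-D$ to $T_A$ is therefore at most $5\gamma\|D'-D\|$. ∎

### Estimates Common to Lemmas 6 and 7

Fix $D,D'\in\mathcal U$, $V\in T_A$ and $t\in[0,1]$. Put
$$\Delta=D'-D,\quad B=D+t\Delta,\quad E=B-A,\quad y=Bx+\eta,\quad u=A^\top y .$$
Then $\|E\|_2\le\epsilon$, $\|E\|\le\rho$ and $\|B\|_2^2\le4\Lambda$. We study the scalar
$$g=\langle V,\Psi(y)\rangle=\langle Vh(u),\,y-A\widehat x\rangle .$$

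Given $S$, the variance of $u_j$ is $\sigma^2+q_j$, where $q_j=\|B_S^\top a_j\|^2$. We have $1-\epsilon^2/2\le\langle a_j,b_j\rangle\le1$. Together with the restricted isometry property, this gives $\|A_S^\top B_S-I\|_2\le C\delta$ and
$$q_j\in Q_0:=[0,C\delta^2]\ \ (j\notin S),\qquad q_j\in Q_1:=[1-C\delta^2,1+C\delta^2]\ \ (j\in S).$$

For any $p\times p$ matrix $F$, its principal submatrix on $S$ has mean squared norm at most $\theta\sum_jF_{jj}^2+\theta^2\|F\|^2$. By (3), (10) and $\theta\Lambda\le\delta^2$, it follows that
$$\begin{aligned}\mathbb E\|A_S^\top V_S\|^2&\le4\theta^2\Lambda\|V\|^2,\\ \mathbb E\|B_S^\top V_S\|^2&\le\theta\sum_j\langle e_j,v_j\rangle^2+4\theta^2\Lambda\|V\|^2\le C\theta\delta^2\|V\|^2,\\ \mathbb E\|A_S^\top\Delta_S\|^2&\le C\theta\delta^2\|\Delta\|^2 .\end{aligned}\tag{11}$$
If $V$ runs through an orthonormal basis of $T_A$, the last bound in (3) gives
$$\sum_V\sum_j\langle e_j,v_j\rangle^2\le P\rho^2/p.\tag{12}$$

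Define $H(q)=\mathbb E_q[uh(u)]/(\sigma^2+q)$, $M=H(1)$ and $c_j=\langle B_S^\top a_j,B_S^\top v_j\rangle$. Gaussian regression and $a_j\perp v_j$ give
$$\mathbb E[h(u_j)\langle v_j,y\rangle\mid S]=H(q_j)c_j .$$
Differentiating in $t$,
$$\begin{aligned}\frac d{dt}\left[H(q_j)c_j\right]&=H(q_j)\langle B_S^\top a_j,\Delta_S^\top v_j\rangle+R_j,\\ |R_j|&\le\big(|H(q_j)|+2q_j|H'(q_j)|\big)\|\Delta_S^\top a_j\|\,\|B_S^\top v_j\| .\end{aligned}\tag{13}$$

Suppose that $M>0$ and $|H'|\le C\lambda M$ on $Q_1$. Then $H(q_j)=M(1+O(\delta))$ for $j\in S$. The sum over $j\in S$ of the first terms in (13) is
$$\operatorname{Tr}\left[\operatorname{diag}(H(q_j))_{j\in S}\,A_S^\top B_S\,\Delta_S^\top V_S\right]=M\langle V_S,\Delta_S\rangle+O(M\delta)\|V_S\|\|\Delta_S\| .$$
By (11), $\mathbb E\sum_{j\in S}|R_j|\le C\lambda\delta^2\theta M\|V\|\|\Delta\|$. Since $\lambda\delta^2\le\delta$, we obtain
$$\frac d{dt}\,\mathbb E\sum_{j\in S}h(u_j)\langle v_j,y\rangle=\theta M\big(\langle V,\Delta\rangle+O(\delta)\|V\|\|\Delta\|\big).\tag{14}$$

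To pass from such an estimate for $\frac d{dt}\mathbb Eg$ to (8), take $V=\Pi_A\Delta$, integrate over $t$, and use Lemma 5.

### Proof of Lemma 6

Here $t_1=C_1\varsigma\le2C_1$, and Gaussian integration by parts gives $H(q)=\mathbb P(\sqrt{\sigma^2+q}\,|Z|>t_1)$. Thus $M\ge\max\{c,1-t_1\}$ and $|H'|\le C$ on $Q_1$, so (14) applies.

*1) Removing the inactive coordinates.* Put
$$\omega=2\|y-Ax\|_*\le C\epsilon\|x\|+C\sqrt s\,\|A^\top\eta\|_\infty .$$
For every $j$ we have $|\widetilde x_j-x_j|\le\omega$ and $|\widehat x_j-x_j|\le\omega+t_2$. Condition on $S$. If $C_1$ is large, Gaussian tail bounds show that $\mathbb E\omega^8\le Ct_2^8$, and that the open set
$$\mathcal G=\{y:\ |u_j|<t_1\text{ and }|\widetilde x_j|<t_2\text{ for all }j\notin S\}$$
has probability at least $1-p^{-40}$. On $\mathcal G$, the function $g$ coincides with
$$g_S=\langle V_Sh(u_S),\,y-A_S\widehat x_S\rangle .$$

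Both functions are locally Lipschitz in $y$, with gradients bounded almost everywhere by $Cp^{3/2}\|V\|\|y\|$. We may therefore differentiate under the expectation, using $dy/dt=\Delta x$. The residuals $y-A\widehat x$ and $y-A_S\widehat x_S$ have $L^8$ norms at most $Cp^2(\sigma+\epsilon)$, and $h(u)$ has $L^8$ norm at most $Cp$. Hölder's inequality on the complement of $\mathcal G$ gives
$$\left|\frac d{dt}\mathbb E(g-g_S)\right|\le Cp^{-18}\|V\|\|\Delta\|,\qquad\|g-g_S\|_{L^2}\le Cp^{-7}(\sigma+\epsilon)\|V\|.\tag{15}$$

*2) The mean.* The function $g_S$ equals the sum in (14) minus $\langle A_S^\top V_Sh(u_S),\widehat x_S\rangle$. The $t$-derivative of this last term is at most
$$C\|A_S^\top V_S\|\,\|\Delta x\|\,\big(\|\widehat x_S\|+\sqrt s\,\|u_S\|\big)$$
in absolute value. Given $S$, the final factor has $L^2$ norm at most $Cs\sqrt\lambda$, and $\mathbb E[\|\Delta x\|^2\mid S]=\|\Delta_S\|^2$. By (11) and (A2), the expectation is at most
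$$C\theta\sqrt{\Lambda s^3\lambda/p}\;\|V\|\|\Delta\|\le C\theta\delta\|V\|\|\Delta\| .$$
With (14) and (15), this proves (8) with $\alpha=\theta M(1-C\delta)$.

*3) The second moment.* Given $S$, the covariance of $u_S$ has norm at most $1+C(\delta+\sigma^2)$. The function $h$ is odd and 1-Lipschitz. Apply the Gaussian inequalities to each row of a matrix $F$ depending only on $S$, to get
$$\mathbb E[\|Fh(u_S)\|^2\mid S]\le(1+C\varsigma)\|F\|^2,\qquad\mathbb E[\|Fh(u_S)\|^4\mid S]\le C\|F\|^4 .$$
Write $\eta=A_SA_S^+\eta+\eta_\perp$, where $A_S^+$ is the pseudoinverse. Then
$$g_S=\langle V_Sh(u_S),\eta_\perp\rangle+\langle A_S^\top V_Sh(u_S),\,A_S^+\eta+x_S-\widehat x_S\rangle+\langle E_S^\top V_Sh(u_S),x_S\rangle .$$
We bound the three second moments separately.

- Given $S$, the vector $\eta_\perp$ is independent of $u_S$. The first second moment is at most $(1+C\varsigma)\sigma^2\theta\|V\|^2$.
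- Given $S$, the vector $A_S^+\eta+x_S-\widehat x_S$ has $L^4$ norm at most $C\sqrt s\,t_2$. By (11), the second is at most $C\Lambda s^2\lambda\theta^2(\sigma+\epsilon)^2\|V\|^2$.
- The third is at most $Cs\,\mathbb E\|E_S^\top V_S\|^2\le Cs\theta\sum_j\langle e_j,v_j\rangle^2+Cs\theta^2\epsilon^2\|V\|^2$.

Sum over an orthonormal basis of $T_A$. Minkowski's inequality, (12), (15), (A2) and the definition of $\epsilon$ give
$$\left(\mathbb E\|\Psi\|^2\right)^{1/2}\le(1+C\varsigma)\sigma\sqrt{\theta d}+C\theta\rho\sqrt{N_0}.$$
Since $1/M\le1+C\varsigma$, the lemma follows from (9). ∎

### Proof of Lemma 7

Constants in this proof may depend on $\Lambda$. Here $\widehat x=0$, so $g=\sum_jh(u_j)\langle v_j,y\rangle$.

*1) Scalar estimates.* Put $W=\sigma^6$ if $\sigma^2>2$, and $W=\theta J$ otherwise. We claim the following.

- **(H1)** $H(0)=0$, $M>0$, and $|H'|\le C\lambda M$ on $Q_0\cup Q_1$.
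- **(H2)** $\mathbb E_q\big[h(u)^2\big(1+\frac{u^2}{\lambda(\sigma^2+q)}\big)\big]$ is at most $CW$ on $Q_0$ and at most $CW/\theta$ on $Q_1$.
- **(H3)** $\sigma^2H(q)^2\le CW/\lambda$ on $Q_0$.

For $\sigma^2>2$ we have $H(q)=3q$, and the claims are immediate.

Now let $1/\lambda<\sigma^2\le2$. Then $H=\bar H-\bar H(0)$, where
$$\bar H(q)=\mathbb E\left[Z^2\phi\big(\sqrt{\sigma^2+q}\,Z\big)\right].$$
We have $\bar H(1)=J(\sigma,\theta\ell_*)$. Shifting the variable in (5) by $\sigma^2\log(1/\ell_*)\le1/2$ shows that $e^{-1/2}J\le\bar H(1)\le J$. Dropping the truncation in $\phi$ gives $\bar H(0)\le\theta(1+\sigma^{-2})$.

If $\sigma^2\le1/2$, then $\bar H(1)\ge c\sqrt\theta$ by (6), and this dominates $\bar H(0)/\sigma^2\le2\theta\lambda^2$. If $1/2\le\sigma^2\le2$, the integrand of $\bar H(1)-\bar H(0)$ is nonnegative, and is at least $c\theta$ on $1\le|Z|\le2$. In both cases,
$$M\asymp J,\qquad\bar H(0)\le C\sigma^2M.\tag{16}$$

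The derivative of $\phi$ vanishes where $\phi$ is truncated. Consequently, for fixed $Z$ and almost every $q$,
$$0\le\partial_q\log\phi\big(\sqrt{\sigma^2+q}\,Z\big)\le\frac{\log(1/(\theta\ell_*))}{\sigma^2+q}\le\frac{2\lambda}{\sigma^2+q}.\tag{17}$$
Since $\delta^2\lambda/\sigma^2\le1/\lambda$, the value of $\phi(\sqrt{\sigma^2+q}\,Z)$ changes by a bounded factor over each of $Q_0$ and $Q_1$. Now (16) and (17) give (H1).

Next,
$$\sigma^2\bar H(0)^2\le\mathbb E_0[u^2\phi^2]\le\theta\,\mathbb E_1[u^2\phi]\le3\theta J,\qquad\mathbb E_1[u^2\phi^2]\le3J .$$
These bounds and (17) prove (H2) without its weight. The weight is bounded on $u^2\le20\lambda(\sigma^2+q)$. The complement contributes $O(p^{-9})$, since $|h(u)|\le|u|$, whereas $W\ge p^{-2}$. This proves (H2). Finally, (17) gives $|H(q)|\le C\bar H(0)/\lambda$ on $Q_0$, which proves (H3).

*2) The mean.* The indices $j\in S$ are covered by (14). For $j\notin S$, (H1) gives
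$$|H(q_j)|+2q_j|H'(q_j)|\le C\lambda Mq_j .$$
The sum over $j\notin S$ of the first terms in (13) is therefore at most
$$\|\Delta_S\|\,\|A^\top B_S\|_2\Big(\sum_{j\notin S}H(q_j)^2\|v_j\|^2\Big)^{1/2}\le C\lambda\delta M\|\Delta_S\|\Big(\sum_jq_j\|v_j\|^2\Big)^{1/2}$$
in absolute value. Also $\sum_{j\notin S}|R_j|\le C\lambda\delta^2M\|\Delta_S^\top A\|\,\|B_S^\top V\|$.

We have $\mathbb Eq_j\le C\theta$ and $\mathbb E\|B_S^\top V\|^2\le C\theta\|V\|^2$. Both sums thus have expectation at most $C\lambda\delta\,\theta M\|V\|\|\Delta\|$. Since $\lambda\delta\to0$, (8) holds with $\alpha=\theta M/2$ for large $p$.

*3) The second moment.* Given $S$, write $y=\Sigma^{1/2}z$, where $\Sigma=\sigma^2I+B_SB_S^\top$ and $z$ is standard Gaussian. Let $\widetilde a_j=\Sigma^{1/2}a_j/\sqrt{\sigma^2+q_j}$. Let $\widetilde v_j$ be the component of $\Sigma^{1/2}v_j$ orthogonal to $\widetilde a_j$. Then
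$$g=\sum_jh(u_j)\langle\widetilde v_j,z\rangle+\sum_j\frac{c_j\,u_jh(u_j)}{\sigma^2+q_j},\qquad\|\widetilde v_j\|^2\le\sigma^2\|v_j\|^2+\|B_S^\top v_j\|^2.\tag{18}$$

Consider the first sum. The Gram matrix of $(\widetilde a_j)_{j\in S}$ is within $C\delta$ of $I$ in spectral norm. The Gram matrix of $(\widetilde a_j)_{j\notin S}$ has norm at most $C\lambda$ and off-diagonal entries at most $C\delta$. Apply Lemma 2 to the two families separately. For the second family, (H3) gives $f_j^2=(\sigma^2+q_j)H(q_j)^2\le CW/\lambda$. Together with (H2), this bounds the conditional second moment by
$$CW\Big(\theta^{-1}\sum_{j\in S}\|\widetilde v_j\|^2+\sum_{j\notin S}\|\widetilde v_j\|^2\Big).$$
By (11), its expectation is at most $CW(\sigma^2+\delta^2+\theta)\|V\|^2\le CW\sigma^2\|V\|^2$.

For the second sum in (18), use the triangle inequality, (H2), $|c_j|\le\sqrt{q_j}\,\|B_S^\top v_j\|$ and $\sum_jq_j\le Cs$. Its conditional $L^2$ norm is at most
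$$C\sqrt{\lambda Ws}\left(\theta^{-1/2}\|B_S^\top V_S\|+\sigma^{-1}\|B_S^\top V\|\right).$$
By (11), its second moment is at most
$$C\lambda Ws\sum_j\langle e_j,v_j\rangle^2+C\lambda^2Ws\theta\|V\|^2 .$$

Sum over an orthonormal basis of $T_A$. By (12), (A2) and (A3),
$$\mathbb E\|\Psi\|^2\le CW\left(d\sigma^2+\lambda s\delta^2+\lambda^2s\theta d\right)\le CWd\sigma^2 .$$
The risk is therefore at most $CWd\sigma^2/(N\theta^2M^2)$, by (9). For $\sigma^2\le2$, use $W=\theta J$ and $M\asymp J$. For $\sigma^2>2$, use $W=\sigma^6$, $M=3$ and $J\le3\theta$. Both cases give the stated bound. ∎
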